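\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{physrmk}[thm]{Physical Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
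\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Higgs chiral rings and the $\fR$-filtration]{On the Higgs chiral ring and the $\fR$-filtration of superconformal gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Higgs branch geometrization conjecture asserts that the Higgs chiral ring of a four-dimensional $\CN=2$ superconformal field theory has no nilpotent elements. We prove it for every superconformal gauge theory whose matter consists of full hypermultiplets. More strongly, the whole ring of Schur operators of such a theory embeds in that of the free theory at a generic Higgs vacuum. For $\CN=4$ super Yang--Mills theory with any gauge algebra, and for all theories with full hypermultiplets and finite generic stabilizer, we deduce a formula for the $\fR$-filtration in terms of operator products. It follows that any free-field realization of Bonetti--Meneghelli--Rastelli type induces the physical $\fR$-filtration, as those authors conjectured. The main tool is the K\"ahler package of Beem and Garner for semi-infinite cohomology, which we use to show that a flavor moment map is never a zero divisor.
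\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Schur operators of a four-dimensional $\CN=2$ superconformal field theory (SCFT) form a vertex algebra $\CV$ \cite{BLLPRR}. Their ${\rm SU}(2)_R$ weights define a filtration $\fR_\bullet$ of $\CV$. The associated graded $\CP=\gr_\fR\CV$ is a Poisson vertex algebra (PVA), and it contains the Higgs chiral ring $\CR$. This paper concerns two problems about these objects.

The first is the \emph{Higgs branch geometrization conjecture} of \cite{BLLRR}, which says that $\CR$ is reduced, so that it is the coordinate ring of the Higgs branch. For gauge theories this is a statement in invariant theory. Such a theory is specified by a complex reductive group $G$ and a symplectic representation $V$ satisfying
\begin{equation}\label{eq:conformal}
\Tr_V(\xi^2)=2\Tr_{\rm ad}(\xi^2)~,\qquad \xi\in\fg~,
\end{equation}
and its Higgs chiral ring is $\CR=(\C[V]/(\mu))^G$, where $\mu$ is the moment map. Some condition like \eqref{eq:conformal} is needed: for ${\rm SL}_2$ acting on $T^*\C^2$ one finds $\CR=\C[\epsilon]/(\epsilon^2)$ \cite{Becker}. The conjecture is used as a standing assumption, for instance in the recent classification of Higgsless Lagrangian theories \cite{CDR}.

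The second problem is to recover $\fR_\bullet$, and with it the Macdonald index, from the vertex algebra \cite{BR,Song,Jiang}. For $\CN=4$ super Yang--Mills theory, Bonetti, Meneghelli, and Rastelli proposed a free-field realization of $\CV$ and conjectured that it induces $\fR_\bullet$ \cite{BoMR}. The proposal was extended to other theories in \cite{BeMR}, where the free fields describe a generic point of the Higgs branch.

Both problems come down to whether a nonzero element of $\CP$ can vanish at a generic Higgs vacuum. We approach this question through the work of Beem and Garner \cite{BG}. They showed that the BRST complex defining $\CV$ satisfies K\"ahler identities, and hence that $\CV$ is \emph{graded unitary} in the sense of \cite{ABLR}. In Section \ref{sec:currents} we observe that two modes of an abelian current in a graded-unitary vertex algebra give a solution of the noncommutative ADHM equations, with the following consequence.

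\textbf{Theorem} (Theorem \ref{thm:current})\textbf{.}
\textit{The moment map of a Hermitian current in a graded-unitary vertex algebra $\CV$ is not a zero divisor in $\gr_\fR\CV$.}

In Section \ref{sec:gauge} we show that, near any point of the Higgs branch, $\CP$ agrees with the corresponding ring for a smaller gauge theory, which again satisfies \eqref{eq:conformal}. If the matter consists of \emph{full hypermultiplets}, meaning that $V=N\oplus N^*$, then each of these smaller theories is either free or has a flavor current in its interacting part. This leads in Section \ref{sec:higgs} to our main result.

\textbf{Theorem} (Theorems \ref{thm:reduced}, \ref{thm:domain} and \ref{thm:restriction})\textbf{.}
\textit{Let $V=N\oplus N^*$ satisfy \eqref{eq:conformal}. Then $\CR$ is a normal integral domain and $\CP$ is a torsion-free $\CR$-module. The restriction map from $\CP$ to the free theory at a generic Higgs vacuum is injective.}

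Section \ref{sec:filtration} treats the second problem. Besides conformal weight $h$ and ghost number $d$, the vertex algebra is graded by the flavor charge $m$ that distinguishes $N$ from $N^*$. Let $\CB\subset\CV$ be the span of the states with $h=\frac m2+d$, and put
\begin{equation}\label{eq:order}
F_{-1}=0~,\qquad F_k=\{a\in\CV \mid f_na\in F_{k-1}\text{ for all }f\in\CB,\ n\geqslant0\}~.
\end{equation}

\textbf{Theorem} (Theorem \ref{thm:filtration})\textbf{.}
\textit{Suppose in addition that the generic stabilizer of $N$ centralizes its own Lie algebra, as it does when it is finite or connected. Then $\fR_R=F_{R-(m+d)/2}$ on states of charges $(m,d)$.}

The hypothesis holds for $\CN=4$ super Yang--Mills theory, where $N=\fg$.

\textbf{Corollary} (Corollaries \ref{cor:cartan} and \ref{cor:BMR})\textbf{.}
\textit{Let $\fg$ be semisimple with Cartan subalgebra $\ft$, and let $\theta_1,\theta_2$ be odd variables. The restriction map
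\[
\HH^\bullet\big(\fg[\![z]\!][\theta_1,\theta_2],\fg\big)\longrightarrow \HH^\bullet\big(\ft[\![z]\!][\theta_1,\theta_2],\ft\big)
\]
is injective. Every free-field realization of the type proposed in \cite{BoMR} induces the $\fR$-filtration.}

Reducedness of $\CR$ was known when $\mu^{-1}(0)$ is a reduced complete intersection, and in some further examples; see \cite{HSS}. For $N=\fg$, where $\mu^{-1}(0)$ is not a complete intersection, it is a theorem of Li, Nadler, and Yun \cite{LNY}, proved by Langlands duality; see also \cite{SY} for the commuting scheme itself. Those results concern operators without derivatives. For the full vertex algebra, vanishing and embedding theorems have been obtained under geometric hypotheses on the action, such as flatness of the jets of $\mu$ \cite{ADS,CSYZ}. We need no hypothesis beyond \eqref{eq:conformal}, and $\mu$ need not be flat.

In the $\CN=4$ case, the cohomology with one odd variable was computed by Fishel, Grojnowski, and Teleman \cite{FGT}, also by a Hodge-theoretic argument. With two even and three odd variables, the analogous restriction map has a kernel for $\mathfrak{so}_7$ \cite{Chang}. In type $A$, a vertex algebra with the proposed free-field realization was constructed in \cite{AKM}, and strong generators of the BRST cohomology were determined in \cite{He}.

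Several questions are not settled here.
\begin{enumerate}
\item Geometrization remains open for general theories with half-hypermultiplets, and for non-Lagrangian theories. Proposition \ref{prop:half} reduces the Lagrangian case to theories with no flavor symmetry and $\dim V\leqslant2\dim G$.
\item We do not construct the free-field realizations of \cite{BoMR}. Theorem \ref{thm:filtration} does not depend on their existence.
\item We do not determine the image of the restriction map. A description of it would compute $\CP$ completely.
\end{enumerate}

\section{\label{sec:currents}Flavor currents in graded-unitary vertex algebras}

This section contains the positivity argument on which the rest of the paper depends. We omit the prefix ``super'', and write fields as $a(z)=\sum_na_nz^{-n-1}$.

\subsection{Graded unitarity and Hermitian currents}

We use only the following features of a graded-unitary vertex algebra of CFT type \cite{ABLR,BG}. It has a positive-definite Hermitian form and an orthogonal decomposition
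\[
\CV=\bigoplus_{h,R\in\frac12\N}\CV_{h,R}~,
\]
with finite-dimensional conformal weight spaces. The subspaces $\fR_R=\bigoplus_{h}\bigoplus_{k\in\N}\CV_{h,R-k}$ form a good filtration. This means that for $a\in\CV_{h,R}$ the mode $a_n$ raises $\fR$-degree by at most $R$, and by at most $R-1$ if $n\geqslant0$.

We identify the PVA $\gr_\fR\CV$ with $\CV$ as a vector space. Multiplication by $a$ is then the component of $a_{-1}$ of degree $R$. For $n\geqslant0$, the Poisson mode $a_{(n)}$ is the component of $a_n$ of degree $R-1$. We assume the BPS bound $R\leqslant h$, and define the \defterm{Higgs chiral ring} to be the subring $\CR=\bigoplus_R\CV_{R,R}$.

\begin{dfn}\label{dfn:hermitian}
Even states $j^1,\dots,j^r\in\CV_{1,1}$ form a family of \defterm{Hermitian currents} if
\[
j^a_{-1}=A_a+D_a^\dagger~,\qquad j^a_1=D_a-A_a^\dagger~,\qquad [j^a_1,j^b_{-1}]=-\kappa_{ab}~,
\]
where $A_a$ has $\fR$-degree $1$, $D_a$ has $\fR$-degree $0$, and $(\kappa_{ab})$ is a positive-definite matrix of scalars. The \defterm{moment map} $e_a\in\CR$ is the symbol of $j^a$.
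\end{dfn}

Thus $A_a$ is multiplication by $e_a$ in $\gr_\fR\CV$.

\begin{physrmk}
The Cartan currents of the flavor symmetry of a unitary SCFT have this form; compare the adjoint formulas in \cite[\S3.2]{BG}. The matrix $\kappa$ is the Gram matrix of the currents. We check the definition directly in the cases we need.
\end{physrmk}

\subsection{Moment maps are not zero divisors}

\begin{thm}\label{thm:current}
Let $j^1,\dots,j^r$ be a family of Hermitian currents.
\begin{enumerate}
\item[(i)] Multiplication by each $e_a$ is injective on $\gr_\fR\CV$.
\item[(ii)] The sequence $e_1,\dots,e_r$ is regular in $\CR$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $r=1$, the relations \eqref{eq:ADHM} below are the noncommutative ADHM equations \cite{NS} without framing. The proof of (i) is the usual argument that their solutions are stable, \emph{cf.} \cite{Nakajima}.
\end{rmk}

\begin{proof}
The components of $[j^a_1,j^b_{-1}]=-\kappa_{ab}$ of $\fR$-degrees $1$ and $0$ are
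\begin{equation}\label{eq:ADHM}
[D_a,A_b]=0~,\qquad [A_a^\dagger,A_b]=\kappa_{ab}+[D_a,D_b^\dagger]~.
\end{equation}

(i) Suppose $\ker A_a\neq0$, and choose a nonzero $u\in\ker A_a$ of least conformal weight. The operator $D_a$ preserves $\ker A_a$ and lowers conformal weight, so $D_au=0$. The second relation then gives
\[
-\|A_a^\dagger u\|^2=\kappa_{aa}\|u\|^2+\|D_a^\dagger u\|^2~,
\]
which is impossible.

(ii) The $e_a$ are homogeneous of positive degree, so it suffices to show that their first Koszul homology vanishes. The operators $A_a$ and $A_a^\dagger$ preserve $\CR$, and $D_a\CR=0$ by the BPS bound. Let $(u_a)\in\CR^r$ be a cycle orthogonal to all boundaries, so that
\[
\sum_aA_au_a=0~,\qquad A_a^\dagger u_b=A_b^\dagger u_a~.
\]
Using \eqref{eq:ADHM} we obtain
\[
0=\Big\|\sum_aA_au_a\Big\|^2=\sum_{a,b}\|A_b^\dagger u_a\|^2+\sum_{a,b}\kappa_{ab}\langle u_a|u_b\rangle+\Big\|\sum_aD_a^\dagger u_a\Big\|^2~.
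\]
Since $\kappa$ is positive-definite, every $u_a$ is zero.
\end{proof}

\section{\label{sec:gauge}Schur operators of superconformal gauge theories}

We now recall how the K\"ahler identities make Theorem \ref{thm:current} available for gauge theories, and then describe the ring of Schur operators locally on the Higgs branch.

\begin{dfn}
A \defterm{conformal pair} $(G,V)$ is a complex reductive group, possibly disconnected, with a symplectic representation satisfying \eqref{eq:conformal}. It has \defterm{full hypermultiplets} if $V=T^*N=N\oplus N^*$ for a $G$-module $N$. It has a \defterm{flavor symmetry} if $V$ has a symplectic summand $T^*U$ with $U$ a nonzero $G$-module.
\end{dfn}

Applying \eqref{eq:conformal} to cocharacters shows that the connected center of the identity component $G^0$ acts trivially on $V$. Hence $G^0$ acts through a semisimple quotient.

\subsection{Review of the relative complex and its K\"ahler package}

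The vertex algebra of a conformal pair is the relative semi-infinite cohomology
\[
\CV=\HH(\CC,\bQ)~,\qquad \CC=\big({\rm Sb}[V]\otimes{\rm Sf}[\C^2\otimes\fg]\big)^G~.
\]
Here ${\rm Sb}[V]$ is generated by symplectic bosons $q$, and ${\rm Sf}[\C^2\otimes\fg]$ by the adjoint ghosts $b$ and $\partial c$. As a vector space, $\CC$ consists of the invariant polynomials in the letters $\partial^nq$, $\partial^nb$, $\partial^{n+1}c$, where $n\geqslant0$. Every letter has $R=\frac12$. The fields $q,b,c$ have conformal weights $\frac12,1,0$ and ghost numbers $d=0,-1,1$.

We give $\CC$ its Fock inner product, defined by a Darboux basis of $V$ in which a maximal compact subgroup of $G$ acts unitarily. The differential splits as $\bQ=Q+S$, with components of $\fR$-degrees $\frac12$ and $-\frac12$. The component $Q$ is the classical BRST differential.

\begin{thm}[{Beem--Garner \cite[\S\S3.2, 4.1, 5.1]{BG}}]\label{thm:BG}
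Up to sign, $S^\dagger$ is the conjugate $Q'$ of $Q$ by the automorphism $(b,\partial c)\mapsto(\partial c,-b)$. The Laplacian $\Delta=[\bQ,\bQ^\dagger]$ satisfies
\[
[Q,Q^\dagger]=[S,S^\dagger]=\tfrac12\Delta~.
\]
In particular $\ker\Delta$ is graded by $R$, and it represents the cohomology of each of $\bQ$, $Q$ and $Q'$. The identification $\CV\cong\ker\Delta$ makes $\CV$ graded unitary, and
\[
\CP\coloneqq\gr_\fR\CV\cong\HH(\CC,Q)
\]
as PVAs.
\end{thm}

We write $\CP(G,V)$ and $\CR(G,V)$ when the pair needs to be specified.

\begin{lem}\label{lem:flavor}
Let $(G,V)$ be a conformal pair with $V=T^*U_1\oplus\dots\oplus T^*U_r\oplus V'$ and all $U_a\neq0$. Then $\CV$ has a family of Hermitian currents whose moment maps $e_a$ are the pairings $U_a\times U_a^*\to\C$.
\end{lem}

\begin{proof}
Choose the Darboux basis compatibly with the decomposition. Let $x_i$ be orthonormal coordinates on $U_a$ and $y_i$ the dual coordinates. In terms of creation operators with $x_{i,n}^\dagger=\partial/\partial x_{i,n}$ and $y_{i,n}^\dagger=\partial/\partial y_{i,n}$, the fields are
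\[
x_i(z)=\sum_{n\geqslant0}\Big(x_{i,n}z^n-z^{-n-1}\frac{\partial}{\partial y_{i,n}}\Big)~,\qquad
y_i(z)=\sum_{n\geqslant0}\Big(y_{i,n}z^n+z^{-n-1}\frac{\partial}{\partial x_{i,n}}\Big)~.
\]
The current $j^a=\sum_i{:}x_iy_i{:}$ has modes $j^a_{-1}=A+D^\dagger$ and $j^a_1=D-A^\dagger$ on $\CC$, where
\[
A=\sum_ix_{i,0}\,y_{i,0}~,\qquad D=\sum_{i,n}\Big(x_{i,n}\frac{\partial}{\partial x_{i,n+1}}-y_{i,n}\frac{\partial}{\partial y_{i,n+1}}\Big)~.
\]
Moreover $[j^a_1,j^b_{-1}]=-\delta_{ab}\dim U_a$.

Since $\fg$ acts tracelessly on $U_a$, the current $j^a$ has regular operator product with the gauge currents, so it is $\bQ$-closed. Let $\Pi$ be the orthogonal projection onto $\ker\Delta$. The modes of the class of $j^a$ act on $\CV\cong\ker\Delta$ by $\Pi j^a_n\Pi$, and they satisfy the same commutation relations as the $j^a_n$. By Theorem \ref{thm:BG}, $\Pi$ preserves the $\fR$-grading. We may therefore take $A_a=\Pi A\Pi$ and $D_a=\Pi D\Pi$.
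\end{proof}

\subsection{Arc spaces and symplectic slices}

The classical complex makes sense for any smooth affine Hamiltonian $G$-variety $Y$. Write $JY$ for its arc space, and let $\C[JY]\otimes\bigwedge[\partial^nb]$ be the Koszul complex of the functions $\partial^n\mu$. We define
\[
C(G,Y)=C^\bullet\Big(\fg[\![z]\!],G;\ \C[JY]\otimes{\textstyle\bigwedge}[\partial^nb]\Big)
\]
to be the total complex of continuous relative Chevalley--Eilenberg cochains. It is a differential graded (DG) PVA, functorial for \'etale maps of Hamiltonian $G$-varieties, and $C(G,V)=(\CC,Q)$. The kernel of $JG\to G$ is pro-unipotent, so $C(G,Y)$ computes the cohomology of the group $JG$ with coefficients in the Koszul complex.

The differential preserves the total number $w$ of derivatives, where $\partial^nc$ counts as $n$. Each piece $C_w(G,Y)$ is a bounded complex of finite $\C[Y]^G$-modules. In particular $\CP=\bigoplus_w\CP_w$ is a sum of finite modules over
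\[
\CR=(\C[V]/(\mu))^G~,
\]
which is the part of $\CP_0$ of ghost number zero. The whole of $\CP_0$ is the Hall--Littlewood chiral ring. We put $X=\Spec\CR$.

Fix the trace form of a faithful representation of $G$. For a reductive subgroup $L$ it gives a splitting $\fg=\fl\oplus\fl^\perp$, and we use it to identify Lie algebras with their duals. Suppose that $Y'$ is a Hamiltonian $L$-variety, and that $Y'\to Y$ is an $L$-equivariant map along which $\mu$ pulls back to the moment map $Y'\to\fl\subset\fg$. Pulling back functions and setting the $\fl^\perp$-components of the ghosts to zero defines a map of DG algebras
\[
C(G,Y)\longrightarrow C(L,Y')~,
\]
which we call \defterm{restriction}.

A point $x\in X$ corresponds to a closed orbit $Gp\subset\mu^{-1}(0)$. Its \defterm{slice} is the pair $(H,W)$, where $H$ is the reductive stabilizer of $p$ and $W=(\fg p)^\omega/\fg p$. Consider the Hamiltonian $G$-variety
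\begin{equation}\label{eq:model}
Y=G\times^H(\fh^\perp\oplus W)~,\qquad \mu[g,\eta,v]=g\cdot(\eta+\mu_W(v))~.
\end{equation}
The symplectic slice theorem \cite{Knop,Losev} states that the formal neighborhoods of $Gp\subset V$ and $G/H\subset Y$ are isomorphic, compatibly with the $G$-actions and the moment maps.

\begin{lem}\label{lem:slice}
A slice of a conformal pair is a conformal pair. If the original pair has full hypermultiplets, so does the slice.
\end{lem}

\begin{proof}
As an $H$-module, $V\cong W\oplus T^*(\fg/\fh)$. Taking traces gives \eqref{eq:conformal} for $(H,W)$. A symplectic module has the form $T^*N$ exactly when each of its irreducible constituents of symplectic type has even multiplicity. If $V$ has this property as an $H$-module, then so does $W$.
\end{proof}

\begin{prop}\label{prop:local}
For $Y$ as in \eqref{eq:model}, the restriction $C(G,Y)\to C(H,W)$ is a quasi-isomorphism. Consequently, any isomorphism of formal neighborhoods as in the slice theorem induces isomorphisms of completions
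\[
\CP_w(G,V)^\wedge_x\cong\CP_w(H,W)^\wedge_0~,
\]
compatible with products and ghost number.
\end{prop}

\begin{proof}
Put $\Sigma=\fh^\perp\oplus W$. Since $G\times\Sigma\to Y$ is a principal $H$-bundle, $JY=JG\times^{JH}J\Sigma$. The Koszul complex on $JY$ is therefore induced from the complex of $JH$-modules $\C[J\Sigma]\otimes\bigwedge[\partial^nb]$. The quotient $JG/JH=J(G/H)$ is affine, so induction is exact. Shapiro's lemma then identifies the $JG$-cohomology of the first complex with the $JH$-cohomology of the second, by restriction.

The second complex is the $JH$-equivariant tensor product of two Koszul complexes: that of the coordinates $\partial^n\eta$ on $J\fh^\perp$, and that of the functions $\partial^n\mu_W$ on $JW$. The former is a resolution of $\C$. This proves the first assertion.

For the second assertion, write $C_w(G,V)=M^G$, where $M$ is a finite equivariant $\C[V]$-module built from jets. Let $I$ be the ideal of the closed orbit $Gp$. The completion of $M^G$ at $x$ is $\varprojlim(M/I^nM)^G$ \cite{Luna}. This completed complex depends only on the formal neighborhood of the orbit, with its $G$-action and moment map. The same holds for $Y$. Completion is exact on finite modules, so the claim follows from the first assertion.
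\end{proof}

\section{\label{sec:higgs}Consequences for the Higgs branch}

We first combine Theorem \ref{thm:current} with the slices to locate the associated primes of $\CP$. This proves geometrization. We then show that the Higgs branch is irreducible, so that a single generic vacuum detects every Schur operator.

\subsection{Geometrization from flavor symmetry}

Decompose a slice as $W=W_0\oplus W_1$, where $W_0=W^{H^0}$. We call the conformal pair $(H^0,W_1)$ its \defterm{interacting part}. We then have
\begin{equation}\label{eq:kunneth}
\CP(H,W)=\big(\C[JW_0]\otimes\CP(H^0,W_1)\big)^{H/H^0}~.
\end{equation}

\begin{lem}\label{lem:ass}
Let $(G,V)$ be a conformal pair and let $\fp$ be an associated prime of some $\CP_w$ (resp. of $\CR$). Let $(H,W)$ be the slice at a general point $x$ of the variety $X_\fp$ defined by $\fp$.
\begin{enumerate}
\item[(i)] Some nonzero element of $\CP(H^0,W_1)$ (resp. of $\CR(H^0,W_1)$) is annihilated by all elements of $\CR(H^0,W_1)$ of positive degree.
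\item[(ii)] If $W_1=0$, then the scheme $X$ is smooth of dimension $\dim W$ at $x$, and $\fp$ is a minimal prime.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many conjugacy classes of stabilizers of closed orbits. Near $x$, the variety $X_\fp$ therefore lies in the Luna stratum of $V\git G$ of type $(H)$. If $\Sigma$ is an $H$-stable complement to $\fg p$ in $V$, then $p+\Sigma^H$ is an \'etale chart for this stratum near $p$ \cite{Luna}. The tangent space of $\mu^{-1}(0)\cap(p+\Sigma^H)$ at $p$ is $(\Sigma\cap\ker d\mu_p)^H\cong W^H$. Hence $\dim X_\fp\leqslant\dim W^H$.

Let $\delta$ be the least depth at the origin of the nonzero modules $\CP_{w'}(H^0,W_1)$. Before taking invariants, the weight $w$ part of \eqref{eq:kunneth} is a finite sum of modules $\C[W_0]\otimes\CP_{w'}(H^0,W_1)$. Taking invariants of a finite group does not lower depth. Also, the depth of a module is at most the dimension of any of its associated primes. Proposition \ref{prop:local} thus gives
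\[
\dim W_0+\delta\leqslant\depth_x\CP_w\leqslant\dim X_\fp\leqslant\dim W^H\leqslant\dim W_0~.
\]
All these inequalities are equalities, so $\delta=0$, which is (i).

If $W_1=0$, the equalities say that $H$ acts trivially on $W$ and that $\dim X_\fp=\dim W$. Then $\CR(H,W)=\C[W]$, and (ii) follows from Proposition \ref{prop:local}. The argument for $\CR$ is the same, restricted to $w=d=0$.
\end{proof}

\begin{thm}\label{thm:reduced}
Let $(G,V)$ be a conformal pair with full hypermultiplets. Then $\CR$ is reduced, and every associated prime of every $\CP_w$ is a minimal prime of $\CR$.
\end{thm}

\begin{proof}
In the situation of Lemma \ref{lem:ass}, the pair $(H^0,W_1)$ has full hypermultiplets by Lemma \ref{lem:slice}. If $W_1\neq0$, then Lemma \ref{lem:flavor} and Theorem \ref{thm:current}(i) provide an element of $\CR(H^0,W_1)$ of positive degree acting injectively on $\CP(H^0,W_1)$. This contradicts Lemma \ref{lem:ass}(i).

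So $W_1=0$, and $\fp$ is minimal. In particular $X$ has no embedded components and is generically smooth. It is therefore reduced.
\end{proof}

\subsection{Irreducibility and torsion-freeness}

For a nontrivial irreducible module $U$ of a simple Lie algebra, define $t(U)$ by $\Tr_{\rm ad}(\xi^2)=t(U)\Tr_U(\xi^2)$. We use the following facts from the table of Andreev, Vinberg, and Elashvili \cite{AVE}. Only the adjoint module has $t=1$. If $t$ is an integer greater than $1$, then up to automorphism $U$ is the defining module of $\mathfrak{sl}_n$, $\mathfrak{sp}_n$, or $\mathfrak{so}_n$ ($n\geqslant5$), with $t=2n$, $n+2$, or $n-2$ respectively, or else $(\dim U,t)$ is one of
\[
(7,4),\ (8,5),\ (14,2),\ (15,3),\ (16,4),\ (20,2),\ (26,3),\ (27,4),\ (56,3)~.
\]

\begin{lem}\label{lem:list}
Let $(G,T^*N)$ be conformal, with $G$ connected, semisimple and nontrivial, and $N$ irreducible. Up to isogeny, either $N$ is the adjoint module of a simple group, or $G={\rm SO}_{n+2}\times{\rm Sp}_n$ and $N=\C^{n+2}\otimes\C^n$ with $n\geqslant2$ even.
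\end{lem}

\begin{proof}
Write $N=U_1\otimes\dots\otimes U_k$ over the simple factors, with dimensions $2\leqslant n_1\leqslant\dots\leqslant n_k$. Condition \eqref{eq:conformal} reads $t(U_i)=\prod_{j\neq i}n_j$. If $k=1$, then $N$ is adjoint.

If $k\geqslant3$, the bound $t(U_1)\leqslant2n_1$ forces $k=3$ and $n_1=n_2=n_3=2$. This is the second case with $n=2$.

If $k=2$, then $t(U_1)\geqslant n_1$, so $U_1$ is the defining module of $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$. Accordingly $(n_2,t(U_2))$ is $(2n,n)$ or $(n+2,n)$. The table allows only $\mathfrak{sp}_n$ paired with $\mathfrak{so}_{n+2}$.
\end{proof}

\begin{thm}\label{thm:domain}
Let $(G,V)$ be a conformal pair with full hypermultiplets. Then $\CR$ is a normal domain and $\CP$ is a torsion-free $\CR$-module.
\end{thm}

\begin{proof}
It suffices to prove that $X$ is normal. A normal cone is irreducible, and torsion-freeness then follows from Theorem \ref{thm:reduced}.

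We use induction on $\dim G$. Products with vector spaces and quotients by finite groups preserve normality. We may therefore assume that $G$ is connected, semisimple and nontrivial, and that $V^G=0$. Every slice at a point $x\neq0$ then has $\dim H<\dim G$. By Proposition \ref{prop:local}, $X\setminus\{0\}$ is normal.

If $N$ is reducible, then Lemma \ref{lem:flavor} and Theorem \ref{thm:current}(ii) give $\depth_0\CR\geqslant2$, so $X$ is normal by Serre's criterion.

If $N=\fg$, let $\Gamma$ be the Weyl group. The restriction $\CR\to\C[\ft\oplus\ft]^\Gamma$ is surjective \cite{Joseph}. It is injective because $\CR$ is reduced and $G\cdot(\ft\oplus\ft)$ is dense in the commuting variety \cite{Richardson}. Hence $\CR$ is normal.

It remains to treat the second case of Lemma \ref{lem:list}, with $n=2k$. A point of $V$ is a pair of matrices $(v,u)$ of sizes $(n+2)\times n$ and $n\times(n+2)$, on which $(g_1,g_2)\in G$ acts by $(g_1vg_2^{-1},g_2ug_1^{-1})$. Let $\Omega$ be the block sum of $k$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The equations $\mu=0$ are
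\[
vu=u^Tv^T~,\qquad uv\,\Omega=\Omega\,v^Tu^T~.
\]
The matrices $M_+=\Omega v^Tv$, $M_0=uv$ and $M_-=uu^T\Omega^{-1}$ transform by conjugation. The equations give $M_+M_0=M_0M_+$ and $M_0^2=M_-M_+$, whence
\[
M_0^{2l}=M_-^lM_+^l~.
\]

By Theorem \ref{thm:current}(i), every component of $X$ contains a point $[v,u]$ at which $e=\Tr M_0$ is nonzero. At such a point $M_+$ is not nilpotent. Components are stable under scaling $u$, so the component also contains $[v,0]\neq0$. The nonzero points of the form $[v,0]$ make up an irreducible subset of the normal variety $X\setminus\{0\}$, and such a subset meets only one component. Thus $X$ is irreducible.

At a general point, $M_+\in\mathfrak{sp}_n$ has distinct eigenvalues and is therefore invertible. For an element $(g_1,g_2)$ of the stabilizer, $g_2$ lies in a torus of dimension $k$, and it determines $g_1$ on the nondegenerate subspace $\im v$ of codimension two. So $\dim H\leqslant k+1$. Since $\dim V-2\dim G=-2$, Lemma \ref{lem:ass}(ii) gives
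\[
\dim X=\dim V-2\dim G+2\dim H\leqslant2k~.
\]

Now restrict to the solutions $v={\rm diag}(s_1,s_1,\dots,s_k,s_k)$ and $u={\rm diag}(t_1,t_1,\dots,t_k,t_k)$, padded with zeros. Elements of $G$ permute the pairs $(s_i,t_i)$. They also realize $(s_i,t_i)\mapsto({\rm i}s_i,-{\rm i}t_i)$: take $g_2^{-1}={\rm diag}({\rm i},-{\rm i})$ on the $i$th block, and $g_1={\rm diag}(1,-1)$ on the $i$th and the last block. We obtain a map
\[
\CR\longrightarrow\C[s,t]^{\Z_4\wr S_k}~.
\]
It sends $\Tr(M_+^{2l}M_0^r)$ and $\Tr(M_-^{2l}M_0^r)$ to nonzero multiples of $\sum_is_i^{4l+r}t_i^r$ and $\sum_is_i^rt_i^{4l+r}$. These power sums generate the target. A surjection from a domain of dimension at most $2k$ onto a domain of dimension $2k$ is an isomorphism, so $\CR$ is normal.
\end{proof}

\subsection{Restriction to a generic vacuum}\label{sec:generic}

In this subsection $(G,T^*N)$ is a conformal pair. We first find a generic vacuum inside $N$.

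\begin{lem}\label{lem:stable}
There is a point $p\in N$ with closed orbit whose stabilizer $H$ acts trivially on $N/\fg p$. The group $H^0$ is a torus.
\end{lem}

\begin{proof}
Choose a closed orbit $Gp$ in the principal Luna stratum of $N$. Then $N/\fg p$ is the sum of a trivial $H$-module and a module $N_1$ without nonconstant invariants \cite{Luna}. The pair $(H,T^*N_1)$ is conformal, so $H^0$ acts on $N_1$ through a semisimple quotient, with Lie algebra $\fl=[\fh,\fh]$.

Suppose $N_1\neq0$. A connected semisimple group without nonconstant polynomial invariants has no nonconstant rational invariants, and so has a dense orbit. Choose $v$ in this orbit and $\xi\in\fl$ with $\xi v=v$. Replacing $\xi$ by the real part of its semisimple part, we may assume that it is diagonalizable with real eigenvalues. The surjection $\fl\to N_1$, $\zeta\mapsto\zeta v$, intertwines ${\rm ad}\,\xi$ with $\xi-1$. Therefore
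\[
\Tr_{\fl}({\rm ad}\,\xi)^2\geqslant\Tr_{N_1}(\xi-1)^2=\Tr_{N_1}(\xi^2)+\dim N_1~,
\]
contrary to \eqref{eq:conformal}. So $N_1=0$, and \eqref{eq:conformal} shows that the Killing form of $\fh$ vanishes.
\end{proof}

We call $H$ the \defterm{generic stabilizer}. Let $\fc$ be an $H$-stable complement to $\fg p$ in $N$, and set
\[
\fc^\circ=\{s\in p+\fc\mid \fg s\oplus\fc=N\}~.
\]
Identifying $\fc^*$ with the annihilator of $\fg s$ embeds $T^*\fc^\circ$ in $\mu^{-1}(0)\cap V^H$. Let $\CF$ be the exterior algebra on the $\fh$-components of $\partial^nb$ and $\partial^{n+1}c$. The complex $C(H,T^*\fc^\circ)$ has zero differential, so restriction gives a map
\[
\res:\CP\longrightarrow\CE\coloneqq\C[JT^*\fc^\circ]\otimes\CF^H~.
\]

\begin{thm}\label{thm:restriction}
The map $\res$ is injective.
\end{thm}

\begin{physrmk}
The ring $\CE$ consists of the Schur operators of the free hypermultiplets and abelian vector multiplets at a generic Higgs vacuum. The theorem says that no Schur operator flows to zero there.
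\end{physrmk}

\begin{proof}
The map $G/H\times\fc^\circ\to N$ is \'etale. It lifts to an \'etale map of Hamiltonian $G$-varieties
\[
T^*(G/H)\times T^*\fc^\circ\longrightarrow V~.
\]
The source is an open part of the model \eqref{eq:model} for the point $x=[p,0]$, and the map identifies the formal neighborhoods of the two closed orbits. By Proposition \ref{prop:local}, $\res$ becomes an isomorphism after completing each weight space at $x$. Its kernel therefore has zero stalk at $x$, so it is a torsion module. It vanishes by Theorem \ref{thm:domain}.
\end{proof}

\begin{cor}
The vertex algebra $\CV$ is concentrated in ghost number zero if and only if the generic stabilizer is finite. In that case the Hall--Littlewood chiral ring equals $\CR$.
\end{cor}

\begin{proof}
If $H$ is finite, then $\CF=\C$. Otherwise $H$ acts on $\fh\neq0$ through a finite group, so $\CF^H$ has elements of nonzero ghost number. Since $\res$ is an isomorphism after completion, so does $\CP$.
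\end{proof}

\subsection{Half-hypermultiplets}

For a general conformal pair, the interacting part of a slice may have no flavor symmetry. The formality proved in \cite{BG} gives the following partial result.

\begin{prop}\label{prop:half}
Let $(G,V)$ be a conformal pair. Suppose that for every slice with $W_1\neq0$, either $(H^0,W_1)$ has a flavor symmetry or $\dim W_1>2\dim[\fh,\fh]$. Then $\CR$ is reduced.
\end{prop}

\begin{proof}
By the proof of Theorem \ref{thm:reduced}, it is enough to show that $\depth_0\CR\geqslant1$ for a conformal pair with $G$ connected semisimple and $\dim V>2\dim G$.

Let $K=\C[V]\otimes\bigwedge\fg$ be the Koszul complex of $\mu$, so that $C_0=K^G$. The differential $Q'$ is $\C[V]^G$-linear and lowers $w$ by one, so it annihilates $C_0$. Theorem \ref{thm:BG} gives an orthogonal decomposition
\[
C_0=(C_0\cap\ker\Delta)\oplus Q'C_1~.
\]
Hence $(C_0,Q)\to(C_0/Q'C_1,0)$ is a quasi-isomorphism of complexes of $\C[V]^G$-modules. If $\fm$ is the ideal of the origin, it follows that $\HH^0_\fm(\CR)$ is a summand of
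\[
\mathbb H^0_\fm(C_0)=\mathbb H^0_Z(V,K)^G~,
\]
where $Z$ is the intersection of $\mu^{-1}(0)$ with the null cone.

By the Hilbert--Mumford criterion, $Z$ is a finite union of sets $G\cdot(V_{>0}\cap\mu^{-1}(0))$, where $V_{>0}$ is the sum of the positive weight spaces of a cocharacter. The subspace $V_{>0}$ is isotropic, and along $\mu^{-1}(0)$ the orbit directions are symplectically orthogonal to $\ker d\mu$. These sets are therefore isotropic, and $Z$ has codimension at least $\frac12\dim V>\dim G$. Since $K$ is a complex of free modules in degrees $[-\dim G,0]$, we conclude that $\mathbb H^0_Z(V,K)=0$.
\end{proof}

\section{\label{sec:filtration}The $\fR$-filtration and free-field realizations}

We now use Theorem \ref{thm:restriction} to read off $\fR_\bullet$ from operator products. Throughout this section $(G,T^*N)$ is a conformal pair, and we keep the notation of Section \ref{sec:generic}.

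\subsection{The $\fR$-filtration as an order filtration}

Let $j$ be the current of Lemma \ref{lem:flavor} for $U=N$, and let $m$ be the eigenvalue of $j_0$. The letters have the following charges:
\[
\begin{array}{c|cccc}
 & \partial^nx & \partial^ny & \partial^nb & \partial^{n+1}c\\ \hline
m & 1 & -1 & 0 & 0\\
R-\frac12(m+d) & 0 & 1 & 1 & 0\\
h-\frac m2-d & n & n+1 & n+2 & n
\end{array}
\]
We call $R-\frac12(m+d)$ the \defterm{order}. The space $\CB$ of states with $h=\frac m2+d$ is represented by polynomials in $x$ and $\partial c$, so its elements have order zero. The filtration $F_\bullet$ in \eqref{eq:order} is the analogue, relative to $\CB$, of Grothendieck's filtration of differential operators. We put $F_k=0$ for $k\notin\N$.

\begin{lem}\label{lem:poisson}
Suppose $H$ centralizes $\fh$. Then $\res$ is a map of PVAs. If $u\in\CP$ is nonzero and homogeneous of positive order, then $f_{(n)}u\neq0$ for some $f\in\gr_\fR\CB$ and some $n\geqslant0$.
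\end{lem}

\begin{proof}
Let $L$ be the identity component of the centralizer of $H$. It contains $H^0$ as a central torus. Put $L'=L/H^0$. Taking $H$-invariants in $N=\fg s\oplus\fc$ shows that $L'\times\fc^\circ\to N^H$ is \'etale. The map $\res$ is induced by the composite
\[
C(G,V)\to C(L,V^H)=C(L',V^H)\otimes\CF\to C(L',T^*L')\otimes\CE\to\CE~.
\]
The first arrow sets the letters in nontrivial representations of $H$ to zero. It is Poisson, because an $H$-invariant polynomial has no terms linear in those letters. The second arrow is an \'etale pullback, so it is Poisson. The complex $C(L',T^*L')$ has cohomology $\C$ by Proposition \ref{prop:local}. On cohomology the last arrow is therefore inverse to the inclusion of $\CE$, which is Poisson. This proves the first claim.

Every invariant polynomial in $x$ and $\partial c$ is $Q$-closed. Thus $\gr_\fR\CB$ contains the classes of $\C[N]^G$, and the classes of $(\xi(x),\partial c)$ for all equivariant polynomial maps $\xi:N\to\fg$. By Luna's slice theorem, the differentials of $\C[N]^G$ span $\fc^*$ at $p$. Since $Gp$ is closed, $\xi(p)$ can be any element of $\fg^H$, and in particular any element of $\fh$.

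Suppose that all the $f_{(n)}$ annihilate $u$, and put $\bar u=\res u$. By skew-symmetry, the derivations $\bar u_{(n)}$ annihilate the restrictions of the classes just listed. The module $\CE$ is free over $\C[\fc^\circ]$. The chain rule therefore shows that the $\bar u_{(n)}$ annihilate the linear coordinates $s_i$ on $\fc^\circ$, and then that they annihilate the components of $\partial c$.

By skew-symmetry again, the nonnegative modes of $s_i$ and $\partial c$ annihilate $\bar u$. Up to nonzero scalars, these modes include the partial derivatives with respect to all jets of the fiber coordinates of $T^*\fc^\circ$ and all the $\partial^nb$. So $\bar u$ is independent of these variables. But its degree in them is the order of $u$, which is positive. Hence $\bar u=0$, contrary to Theorem \ref{thm:restriction}.
\end{proof}

\begin{thm}\label{thm:filtration}
Suppose that the generic stabilizer $H$ centralizes $\fh$. On the subspace of $\CV$ with charges $(m,d)$,
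\[
\fR_R=F_{R-(m+d)/2}~.
\]
\end{thm}

\begin{physrmk}
The right-hand side involves only the operator products and the gradings $h$, $m$ and $d$. These data therefore determine the ${\rm SU}(2)_R$ weights of the Schur operators, and hence the Macdonald index. Since $H^0$ is a torus, the hypothesis holds whenever $H$ is finite or connected.
\end{physrmk}

\begin{proof}
Let $O_k\subset\CV$ be the span of the homogeneous states of order at most $k$. We must show that $O_k=F_k$. Both vanish for $k=-1$. Assume that $k\geqslant0$ and $O_{k-1}=F_{k-1}$.

The $\fR$-filtration is good and $\CB\subset O_0$, so $f_nO_k\subset O_{k-1}$ for $f\in\CB$ and $n\geqslant0$. Thus $O_k\subset F_k$.

Conversely, let $a\in O_l\setminus O_{l-1}$ with $l>k$. Lemma \ref{lem:poisson}, applied to the symbol of $a$, gives $f\in\CB$ and $n\geqslant0$ with $f_na\notin O_{l-2}$. Since $O_{l-2}\supset O_{k-1}=F_{k-1}$, we have $a\notin F_k$.
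\end{proof}

\subsection{$\CN=4$ super Yang--Mills theory}

Let $G$ be connected and semisimple and let $N=\fg$. Then $H$ is a maximal torus, $\fc=\ft$, and $\res$ restricts all four fields to $\ft$. The fields combine into the superfield $c+\theta_1x+\theta_2y+\theta_1\theta_2b$, which identifies $(\CC,Q)$ with the relative cochain complex of $\fg[\![z]\!][\theta_1,\theta_2]$; see \cite{CLW}. Theorem \ref{thm:restriction} becomes the following statement.

\begin{cor}\label{cor:cartan}
The restriction map $\HH^\bullet(\fg[\![z]\!][\theta_1,\theta_2],\fg)\to\HH^\bullet(\ft[\![z]\!][\theta_1,\theta_2],\ft)$ is injective.
\end{cor}

Finally we turn to the conjecture of \cite{BoMR}. Let $p_\ell$ be the degrees of the fundamental invariants of $\fg$, and let $\mathbb M$ be the tensor product of one $\beta\gamma\mathsf{bc}$ system for each $\ell$. In our normalization the proposed charges are
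\[
\begin{array}{c|cccc}
 & h & m & d & R\\ \hline
\beta_\ell & p_\ell/2 & p_\ell & 0 & p_\ell/2\\
\mathsf b_\ell & (p_\ell+1)/2 & p_\ell-1 & 1 & p_\ell/2\\
\gamma_\ell & 1-p_\ell/2 & -p_\ell & 0 & 1-p_\ell/2\\
\mathsf c_\ell & (1-p_\ell)/2 & 1-p_\ell & -1 & 1-p_\ell/2
\end{array}
\]
The last column, with $R(\partial)=0$, defines the \defterm{free-field filtration} of $\mathbb M$. In the realization proposed in \cite{BoMR}, the Casimir fields and their superpartners are the $\beta_\ell$ and $\mathsf b_\ell$. We need only this property and compatibility with the charges. The sign of $d$ is a convention, since the ${\rm USp}(2)$ action of \cite{BG} reverses it while preserving $h$, $m$ and $R$.

\begin{cor}\label{cor:BMR}
Let $\iota:\CV\to\mathbb M$ be an embedding of vertex algebras that preserves $h$, $m$ and $d$, and whose image contains every $\beta_\ell$ and $\mathsf b_\ell$. Then $\fR_\bullet$ is the preimage of the free-field filtration.
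\end{cor}

\begin{proof}
The states of $\mathbb M$ with $h=\frac m2+d$ are the polynomials in $\beta_\ell$ and $\mathsf b_\ell$. Hence $\iota(\CB)=\C[\beta,\mathsf b]$, and $F_\bullet$ is the preimage of the filtration $F_\bullet\mathbb M$ defined by \eqref{eq:order} relative to $\C[\beta,\mathsf b]$.

Nonnegative modes of elements of $\C[\beta,\mathsf b]$ lower the number of letters $\partial^n\gamma_\ell$ and $\partial^n\mathsf c_\ell$, and they include the partial derivatives with respect to all of these letters. So $F_k\mathbb M$ is spanned by the monomials with at most $k$ such letters. By the table, the number of such letters in a monomial is $R-\frac12(m+d)$. The result now follows from Theorem \ref{thm:filtration}.
\end{proof}

\end{document}
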